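\documentclass[aps,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\Vis}{{\cal V}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\title{Decoherence and Matter Wave Interferometry in an External Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-slit interference of a massive particle is analyzed in the presence of both
environment induced decoherence and a bounded external potential. In free flight
the fringe visibility is known to fall as $\exp(-cd^2)$ with the slit separation
$d$. We find the laws that replace this one, by proving matching upper and lower
bounds on the best visibility over all slit states and all detectors. The decay
is $d^{-2-3\alpha}$ for potentials with $\alpha$ derivatives, $\exp(-cd^{3/2})$
for analytic potentials, and $\exp(-cd^{3/2}\sqrt{\ln d})$ for gratings of limited
resolution, and the constants $c$ are obtained exactly. The $d^{3/2}$ law holds
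even for a single static Lorentzian barrier, of almost any height, however small.
\end{abstract}
\maketitle

\section{Introduction}

Matter wave interference has by now been seen with fullerenes \cite{c60} and with
nanoparticles \cite{pedalino}, and the loss of contrast caused by a surrounding
gas has been measured \cite{collision}. These experiments lead one to ask how much
interference can survive when the two paths are far apart. For a double slit
followed by free flight, Qureshi and Venugopalan \cite{qv} answered this question
by solving the Caldeira--Leggett master equation \cite{cl} for two Gaussian
wave-packets. If the slits are narrow and friction is negligible, the visibility
on the screen is
\begin{equation}
\Vis_{\rm free}=\exp(-\Lambda d^2t/3), \label{free}
\end{equation}
where $d$ is the slit separation, $t$ the time of flight and $\Lambda$ the
localization rate \cite{jz}. The Gaussian dependence on $d$ is commonly taken as a
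hallmark of decoherence by a linearly coupled bath.

Several other exact results are available. Savage and Walls treated plane waves
\cite{savage}, Ford, Lewis and O'Connell a general linear bath \cite{flo}, and
Venugopalan, Mishra and Qureshi any number of slits \cite{vmq}. Thin gratings
separated by free flight are described by the theory of Talbot--Lau
interferometers \cite{hsa,wu,bateman}. Less is known when a nonharmonic potential
acts during the flight. Strunz, Haake and Braun obtained a Gaussian law for given
wave-packets, at times short compared with all time scales of the system
\cite{strunz}. Recent work on levitated particles gives semiclassical formulas for
the blurring of fringes in wide potentials \cite{riera,riera2}. On the rigorous
side, De Roeck and Fr\"ohlich proved exponential decay of off-diagonal elements in
a lattice model \cite{drf}. Smith proved smoothing estimates and
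quantum-classical correspondence for position coupling and smooth potentials
\cite{smith}, extending results for nondegenerate noise \cite{hrr}. To our
knowledge, however, the true rate at which interference disappears with $d$ in a
nonharmonic potential has not been determined.

In the following we determine this rate. If the potential has a length scale
$\ell$, the relevant parameter turns out to be
\begin{equation}
B=\frac{m\Lambda\ell d^3}{3\hbar}, \label{B}
\end{equation}
in place of $\Lambda d^2t$. The best visibility is of order $d^{-2}B^{-\alpha}$
for potentials with $\alpha$ derivatives. Its logarithm is asymptotic to
$-2\sqrt B$ for potentials analytic in a strip of half-width $\ell$, and to
$-\sqrt{2B\ln B}$ for pulsed gratings with wave numbers up to $1/\ell$. The precise
statements are (\ref{law1}), (\ref{law2}), (\ref{law3}) and (\ref{law4}). Their
upper bounds hold for every slit state and every detector, to all orders in the
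potential. In Sec.~II we set up the model, derive the upper bounds, construct
interferometers that reach them, and obtain the visibility. Sec.~III collects the
conclusions.

\section{Theoretical Analysis}

\subsection{Coupling to the environment}

As in Ref.~\cite{qv}, the motion along the beam serves only as a clock. The
particle leaves the slits at time $s=0$ and is detected at $s=t>0$. We work in the
frictionless limit in which (\ref{free}) was derived, so that the transverse motion
obeys
\begin{equation}
\frac{d\rho}{ds}=-\frac{i}{\hbar}\Big[\frac{p^2}{2m}+V(x,s),\rho\Big]
-\Lambda[x,[x,\rho]]. \label{master}
\end{equation}
In the convention of Ref.~\cite{qv}, $\Lambda=m\gamma k_BT/2\hbar^2$ for a bath with
temperature $T$ and relaxation rate $\gamma$. The potential is real, bounded and
measurable. Its time dependence allows for pulses, and also for static elements
placed along the beam. No approximation is made beyond (\ref{master}). We put
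$\hbar=m=1$ in the derivations, and write $\|\cdot\|$ for the supremum norm and
$\|\cdot\|_1$ for the trace norm.

Let $G_s$ be the propagator of (\ref{master}) for $V=0$. In terms of
$W(r,q)=e^{i(rp+qx)}$, its well known form is
\begin{equation}
\Tr[W(r,q)\,G_sZ]=\exp\Big[-\Lambda\int_0^s(r+qv)^2dv\Big]\Tr[W(r+qs,q)\,Z].
\label{weyl}
\end{equation}
Taking $r=0$, $s=t$ and the fringe wave number $q=d/t$ gives (\ref{free}). (The
exponent printed in Ref.~\cite{qv} is half of this, which does not affect the
conclusions drawn there.) The full propagator is the Dyson series
\begin{equation}
\Phi_t=\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}\!\!D_n\,ds_1\cdots ds_n,\qquad
D_n=G_{t-s_n}C_nG_{s_n-s_{n-1}}\cdots C_1G_{s_1}, \label{dyson}
\end{equation}
where $C_j=-i[V_j,\,\cdot\,]$, $V_j=V(\cdot,s_j)$ and $D_0=G_t$. The series
converges in trace norm, even for complex $V$. For real $V$, the evolution between
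any two times is completely positive and trace preserving, and so cannot increase
$\|\cdot\|_1$.

Let the slits prepare $(\psi_1+e^{i\theta}\psi_2)/\sqrt2$. Here $\psi_1$ and
$\psi_2$ are any normalized states supported in $x\ge d/2$ and $x\le-d/2$,
respectively, and we write $X=|\psi_1\rangle\langle\psi_2|$. A detector outcome
with positive operator $E_i$ has probability
$\bar P_i+{\rm Re}\,(e^{-i\theta}\Tr[E_i\Phi_tX])$. As $\theta$ is varied, its
visibility $(I_{max}-I_{min})/(I_{max}+I_{min})$ is $|\Tr[E_i\Phi_tX]|/\bar P_i$.
The mean visibility, weighted by the counts, is therefore
$\sum_i|\Tr[E_i\Phi_tX]|$. We denote by $\Vis(d)$ its supremum over all slit
states and all detectors. Clearly $\Vis(d)$ is nonincreasing in $d$. For any real
$a$,
\begin{equation}
\sup_X|\Tr[e^{iap}\Phi_tX]|\le\Vis(d)\le\sup_X\|\Phi_tX\|_1. \label{sandwich}
\end{equation}
The left inequality comes from measuring $p$, that is, from an ideal far-field
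screen. The right one holds because $\sum_ie^{i\theta_i}E_i$ has operator norm at
most one. The upper bounds below extend to mixed states, whose off-diagonal block
is a combination of operators $X$ with total weight at most $1/2$. They thus allow
for decoherence before the slits as well.

\subsection{Decoherence}

We first estimate $D_nX$ for arbitrary bounded functions $V_1,\dots,V_n$, which
may be complex. The method combines two old ideas. One is the shift of a Brownian
path along a polynomial, which is used for classical kinetic equations \cite{gw}.
The other is the imaginary momentum boost of Combes and Thomas \cite{ct}.

Let $b(s)$ be a Brownian motion of variance $2\Lambda s$, and put
\[
\zeta(s)=\int_0^sb(v)\,dv,\qquad R_s=e^{ib(s)x}e^{-i\zeta(s)p}e^{-isp^2/2}.
\]
Then $R_s^\dagger pR_s=p+b(s)$ and $R_s^\dagger xR_s=x+sp+\zeta(s)$. Averaging
$R_s^\dagger W(r,q)R_s$ reproduces (\ref{weyl}), so
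$G_sZ={\mathbb E}[R_sZR_s^\dagger]$. Since $b$ has independent increments,
\begin{equation}
D_nX={\mathbb E}\big[R_t\,(\tilde C_n\cdots\tilde C_1X)\,R_t^\dagger\big],\qquad
\tilde C_j=-i\big[V_j(x+s_jp+\zeta(s_j)),\,\cdot\,\big]. \label{random}
\end{equation}

Now choose a real, continuously differentiable path $y(s)$ with square integrable
$\ddot y$, such that
\[
y(0)=y(t)=\dot y(t)=0,\qquad \dot y(0)=\lambda\ge0.
\]
For real $z$, replace $b$ by $b+z(\dot y-\lambda)$, so that $\zeta(s)$ becomes
$\zeta(s)+zy(s)-z\lambda s$. By the conditions at $s=t$, the operator $R_t$ becomes
$R_te^{-iz\lambda x}$, up to a phase. The potential in $\tilde C_j$ becomes
\[
e^{iz\lambda x}\,V_j\big(x+s_jp+\zeta(s_j)+zy(s_j)\big)\,e^{-iz\lambda x}.
\]
By the Cameron--Martin formula \cite{cm}, the replacement leaves the average
unchanged if the appropriate Gaussian weight is included:
\begin{equation}
D_nX={\mathbb E}\Big[\exp\Big(-\frac{z}{2\Lambda}\int_0^t\ddot y\,db
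-\frac{z^2}{4\Lambda}\int_0^t\ddot y^2ds\Big)\,
R_t\,\big(\tilde C_n^z\cdots\tilde C_1^zX_z\big)\,R_t^\dagger\Big]. \label{shift}
\end{equation}
Here $X_z=e^{-iz\lambda x}Xe^{iz\lambda x}$, and $\tilde C_j^z$ is $\tilde C_j$
with $zy(s_j)$ added to the argument of $V_j$.

Suppose that each $V_j$ extends to a bounded continuous function on
$|{\rm Im}\,x|\le|y(s_j)|$, analytic in the interior. This is no condition at all
if $y(s_j)=0$. Because of the supports of $\psi_1$ and $\psi_2$, the operator $X_z$
is analytic in the lower half-plane and continuous up to the real axis, with
$\|X_z\|_1\le e^{-\lambda d|{\rm Im}\,z|}$. The weight in (\ref{shift}) is bounded,
locally uniformly in $z$, by an integrable random variable. Hence the right side
of (\ref{shift}) is continuous on $-1\le{\rm Im}\,z\le0$ and analytic inside. It
is constant on the real axis, so by the reflection principle it is constant on the
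whole strip. Putting $z=-i$, we arrive at
\begin{equation}
\|D_nX\|_1\le\exp\Big(-\lambda d+\frac1{4\Lambda}\int_0^t\ddot y^2ds\Big)
\prod_{j=1}^n2\,\big\|V_j(\cdot-iy(s_j))\big\|. \label{main}
\end{equation}
All our upper bounds follow from two choices of the path.

The first path is $y=\lambda s(1-s/s_1)^2$ for $s\le s_1$, and zero afterwards,
with $s_1$ read as $t$ if $n=0$. It has $\int\ddot y^2ds=4\lambda^2/s_1$. With
$\lambda=\Lambda ds_1/2$, it gives
\begin{equation}
\|D_nX\|_1\le e^{-\Lambda d^2s_1/4}\prod_j2\|V_j\|. \label{first}
\end{equation}
In particular, $\Vis(d)\le e^{-\Lambda d^2t/4}$ when $V=0$. In free flight,
therefore, no choice of slits or detector can escape a Gaussian law.

The second path rises to a height $Y$ at a time $\tau<t$, and then returns slowly:
\[
y(s)=\begin{cases}Y\,[1-(1-s/\tau)^3],& s\le\tau,\\
Y\,(1-3v^2+2v^3),\quad v=(s-\tau)/(t-\tau),& s\ge\tau.\end{cases}
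\]
Here $0\le y\le Y$, $\lambda=3Y/\tau$, and the exponent in (\ref{main}) equals
\begin{equation}
-\frac{3Yd}{\tau}+\frac{3Y^2}{\Lambda}\Big[\frac1{\tau^3}+\frac1{(t-\tau)^3}\Big].
\label{exponent}
\end{equation}
Suppose that $V$ is analytic and bounded by $M$ in $|{\rm Im}\,x|\le Y$, at all
times. We take $\tau=(3Y/\Lambda d)^{1/2}$, assumed less than $t$, and sum the
series (\ref{dyson}). The result is the explicit inequality
\begin{equation}
\|\Phi_tX\|_1\le\exp\Big[-2\sqrt{\frac{\Lambda Yd^3}{3}}+2Mt
+\frac{3Y^2}{\Lambda(t-\tau)^3}\Big]. \label{analytic}
\end{equation}

To treat rougher potentials, we say that a bounded function has bandwidth $k$ if
its Fourier transform is supported in $[-k,k]$. Such a function is entire, and
Bernstein's inequality \cite{boas} states that
$\|V(\cdot-iy)\|\le e^{k|y|}\|V\|$. Suppose that the bandwidths of
$V_1,\dots,V_n$ add up to $Q$, and take $\tau=\min(d/Q,t/2)$. The product in
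(\ref{main}) then adds at most $QY\le Yd/\tau$ to (\ref{exponent}). Minimizing
over $Y$, we find
\begin{equation}
\|D_nX\|_1\le e^{-S(Q)}\prod_j2\|V_j\|,\qquad
S(Q)=\frac{\Lambda d^2\tau/3}{1+\tau^3/(t-\tau)^3}. \label{band}
\end{equation}
Note that $S(Q)\ge\Lambda d^2\tau/6$ always, and that the ratio of $S(Q)$ to
$\Lambda d^3/3Q$ tends to one as $d/Q\to0$. The numerator of $S$ is just the
exponent of (\ref{free}), at the time when the fringes have wave number $Q$.

\subsection{Interference behind a grating}

We now construct interferometers that reach these bounds. The mechanism is the
grating echo of Talbot--Lau interferometry \cite{hsa,wu,bateman}, whose damping by
diffusion has long been known in plasma physics \cite{su}. Take two slits of width
$w$, illuminated by beams which converge with relative momentum $K\ge0$:
\[
\psi_1(x)=w^{-1/2}e^{-iKx/2}\quad\text{on}\quad[d/2,\,d/2+w],\qquad
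\psi_2(x)=\psi_1(-x).
\]
A direct integration gives
\begin{equation}
\chi(r,q)\equiv\Tr[W(r,q)X]=\frac1w\int_{-h(r)/2}^{h(r)/2}\cos[(q-K)\xi]\,d\xi,
\qquad h(r)=\max(w-|r-d-w|,0). \label{chi}
\end{equation}
Thus $\chi$ vanishes unless $d<r<d+2w$, and $\int h\,dr=w^2$.

Consider a static potential $V=u\int\cos(qx)\,\mu(dq)$, where $\mu$ is a finite
positive measure on $[0,\infty)$. For $0<a<d$, the signal
\[
f(u)=\Tr[e^{iap}\Phi_tX]
\]
is an entire function of the strength $u$, and $f(0)=0$ by (\ref{weyl}) and
(\ref{chi}). We have
\[
i[\cos qx,e^{iap}]=\sin(qa/2)\,[W(a,q)-W(a,-q)].
\]
The term $W(a,-q)$ does not contribute to first order, since $a-qs<d$. Hence
\begin{equation}
f'(0)=\int\mu(dq)\,\sin\frac{qa}2\int_0^tds\;\chi(a+qs,q)\,
\exp\Big[-\Lambda a^2(t-s)-\Lambda\int_0^s(a+qv)^2dv\Big]. \label{born}
\end{equation}
Wherever $\chi\ne0$, the exponential is at least
$\exp[-\Lambda a^2t-\Lambda(d+2w)^3/3q]$.

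For a single grating $u\cos kx$ with $u>0$, we choose $K=k$ and $a=\pi/k$. If
$kt\ge d+2w$, then $\int_0^t\chi\,ds=w/k$. The combination $[f(u)-f(-u)]/2$ contains
only odd orders of (\ref{dyson}). By (\ref{first}), the term of order $n$ is at
most $(4/\Lambda d^2)(2u)^nt^{n-1}/(n-1)!$. Summing over $n=3,5,\dots$, we conclude
that for at least one of the two gratings $\pm u\cos kx$,
\begin{equation}
\Vis(d)\ge u\left\{\frac wk\exp\Big[-\frac{\pi^2\Lambda t}{k^2}
-\frac{\Lambda(d+2w)^3}{3k}\Big]-\frac{8(\cosh2ut-1)}{\Lambda d^2}\right\}.
\label{lower}
\end{equation}

We shall also need a thin phase grating $e^{-i\phi\cos(x/\ell)}$ applied at a time
$\tau$. This is the limit, term by term in (\ref{dyson}), of short pulses of area
$\phi$. For $a=\pi\ell$, it transforms the observable $e^{iap}$ into
\[
e^{2i\phi\cos(x/\ell)}e^{iap}=\sum_nJ_n(2\phi)\,W(a,n/\ell),
\]
where $J_n$ is a Bessel function. Fix an order $n\ge1$ and choose $K=n/\ell$,
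$w=d/2n$ and $\tau=(d+w-a)/K$. If $d\ge2a$, then $\tau/\ell\ge w$, so by
(\ref{chi}) only this order contributes, and it has $\chi=1$. Provided that
$\tau<t$, (\ref{weyl}) gives
\begin{equation}
\Vis(d)\ge|J_n(2\phi)|\exp\Big[-\pi^2\Lambda\ell^2t
-\frac Bn\Big(1+\frac1{2n}\Big)^3\Big]. \label{thin}
\end{equation}

\subsection{Fringe visibility}

We measure the smoothness of a potential by a nonincreasing envelope $U(k)$. A
potential is said to have this envelope if, for every $k\ge0$, there is a potential
$V^{(k)}$ of bandwidth $k$ at all times, with $V^{(0)}=0$, such that
\[
|V(x,s)-V^{(k)}(x,s)|\le U(k).
\]
By the classical approximation theorems \cite{achieser}, potentials with $\alpha$
bounded derivatives have an envelope proportional to $(1+\ell k)^{-\alpha}$. Those
bounded and analytic in $|{\rm Im}\,x|<\ell$ have one proportional to $e^{-\ell k}$.
The gratings $\pm U(k)\cos kx$ have the envelope $U$, as one sees by approximating
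them either by themselves or by zero. We write $\Vis_{max}(d)$ for the supremum of
$\Vis(d)$ over the class of potentials considered. Limits are taken as
$d\to\infty$ with the other parameters fixed, and $\simeq$ means that the ratio
tends to one.

{\it Potentials of finite smoothness.} Let $U(k)=U_0(1+\ell k)^{-\alpha}$ with
$\alpha>0$. Differences of successive $V^{(2^j/\ell)}$ split $V$ into pieces,
labelled by $j\ge0$, of bandwidth $2^j/\ell$ and size at most
$2^{1+\alpha}U_02^{-j\alpha}$. We insert this sum into (\ref{dyson}). As the trace
norm cannot grow, it is enough to work at the time $t_1=\min(t,1/U_0)$. If the
largest label in a term of order $n$ is $j$, then $Q\le n2^j/\ell$, and so
\[
S(Q)\ge\min\big(B/2^{j+1}n,\ \Lambda d^2t_1/12\big).
\]
We bound this term by the geometric mean of (\ref{first}) and (\ref{band}). The
time integrals give at most $(8/\Lambda d^2)\,t_1^{n-1}/(n-1)!$. The largest label
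can occupy $n$ places, and the other labels are summed freely. Therefore
\[
\Vis(d)\le e^{-\Lambda d^2t_1/4}+\frac{8}{\Lambda d^2}\sum_{n\ge1}
\frac{n\,(CU_0)^nt_1^{n-1}}{(n-1)!}\sum_{j\ge0}2^{-j\alpha}
\Big(e^{-B/2^{j+2}n}+e^{-\Lambda d^2t_1/24}\Big),
\]
where $C$ depends only on $\alpha$. The sum
$\sum_j(A2^{-j})^\alpha e^{-A2^{-j}}$ is bounded uniformly in $A>0$. Hence the first
exponential in the bracket contributes at most a constant times $(n/B)^\alpha$ to
the sum over $j$. The sum over $n$ converges, with $U_0t_1\le1$, and the remaining
terms are Gaussian in $d$.

For the lower bound we use (\ref{lower}) with $k=\Lambda d^3$, $w=d$ and
$u=U(k)=U_0(1+3B)^{-\alpha}$. Since $u\to0$, its right side is
$\simeq e^{-9}u/\Lambda d^2$. Restoring $\hbar$, we have shown that for all large
$d$,
\begin{equation}
\boxed{\;c_\alpha\,\frac{U_0}{\hbar\Lambda d^2}\,B^{-\alpha}\le\Vis_{max}(d)\le
C_\alpha\,\frac{U_0}{\hbar\Lambda d^2}\,B^{-\alpha}\;} \label{law1}
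\end{equation}
with positive constants that depend only on $\alpha$. The decay is the power law
$d^{-2-3\alpha}$.

{\it Smooth and analytic potentials.} Let $U(k)=U_0\exp[-(\ell k)^\beta]$ with
$0<\beta\le1$. Differences of successive $V^{(j/\ell)}$ now give pieces, labelled
by $j\ge1$, of bandwidth $j/\ell$ and size at most $2eU_0e^{-j^\beta}$. For labels
$j_1,\dots,j_n$ with sum $\nu$, concavity gives $\sum_ij_i^\beta\ge\nu^\beta$. For
any $0<\epsilon<1$, we apply this to a fraction $1-\epsilon$ of the exponent, and
use the rest to sum over the labels. Then (\ref{band}) yields
\[
\Vis(d)\le\exp\Big(4eU_0t\sum_{j\ge1}e^{-\epsilon j^\beta}\Big)\,
\sup_{\nu\ge0}\exp\big[-(1-\epsilon)\nu^\beta-S(\nu/\ell)\big].
\]
The first factor does not depend on $d$. The function $\nu^\beta+B/\nu$ is
smallest at $\nu_*=(B/\beta)^{1/(1+\beta)}$, where it equals
$N=(1+\beta)\nu_*^\beta=O(d^{3/2})$. For $\nu\le(d/\ell)^{5/4}$, the quantity
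$S(\nu/\ell)$ is at least of order $d^{7/4}$, which is much larger than $N$. For
all greater $\nu$ we have $S(\nu/\ell)\ge(1-\epsilon)B/\nu$, once $d$ is large. So
$\Vis_{max}(d)$ is at most a constant times $e^{-(1-\epsilon)N}$.

For the lower bound we use (\ref{lower}) with $k=\nu_*/\ell$, $w=\ell$ and
$u=U_0e^{-\nu_*^\beta}$. Since $B/\nu_*=\beta\nu_*^\beta$, the first term in the
braces is $\exp[-(\beta+o(1))\nu_*^\beta]$. The second is $O(e^{-2\nu_*^\beta})$,
and is negligible in comparison. Thus
\begin{equation}
\boxed{\;-\ln\Vis_{max}(d)\simeq(1+\beta)\,(B/\beta)^{\beta/(1+\beta)}.\;}
\label{law2}
\end{equation}
In the analytic case, $\beta=1$, the right side is $2\sqrt B$.

{\it Gratings of limited resolution.} In practice the wavelength of a laser
grating cannot be made arbitrarily short. Consider, therefore, all potentials of
bandwidth $1/\ell$ with total pulse area $\int_0^t\|V(\cdot,s)\|\,ds\le\hbar\phi$,
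where $\phi>0$. This allows any number of gratings, thick or thin. By
(\ref{band}),
\[
\Vis(d)\le\sum_{n\ge0}\frac{(2\phi)^n}{n!}\,e^{-S(n/\ell)}.
\]
For $n\le\sqrt B/\ln B$ and large $d$, we have
$S(n/\ell)\ge\frac12\sqrt B\ln B$, so these terms will be negligible. For all
greater $n$, once $d$ is large,
\[
\ln\frac{n!}{(4\phi)^n}\ge(1-\epsilon)\frac n2\ln B,\qquad
S(n/\ell)\ge(1-\epsilon)\frac Bn .
\]
As $\frac n2\ln B+B/n\ge\sqrt{2B\ln B}$, each such term is at most
$2^{-n}\exp[-(1-\epsilon)\sqrt{2B\ln B}]$. Conversely, in (\ref{thin}) we take the
integer $n$ nearest to $\sqrt{2B/\ln B}$. Then $\tau\to0$ and
$J_n(2\phi)\simeq\phi^n/n!$, and the same exponent appears. Hence
\begin{equation}
\boxed{\;-\ln\Vis_{max}(d)\simeq\sqrt{2B\ln B}.\;} \label{law3}
\end{equation}
To leading order, no sequence of pulses does better than one thin grating.

The results (\ref{law1}) and (\ref{law2}) have a simple interpretation. At an early
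time $\tau$, the two waves form fringes of wave number $k=md/\hbar\tau$, with the
visibility (\ref{free}) for that time. The component of the potential with this
wave number scatters the waves into each other, with an amplitude of order
$U(k)\tau/\hbar$. Their relative phase is thereby stored in the populations of two
well separated momenta, which the environment hardly disturbs. Indeed, maximizing
\[
\frac{\tau}{\hbar}\,U\Big(\frac{md}{\hbar\tau}\Big)\,e^{-\Lambda d^2\tau/3}
\]
over $\tau$ reproduces both laws. The upper bounds show that multiple scattering
cannot improve on them.

\subsection{A fixed potential}

So far the best potential was allowed to depend on $d$. One may wonder if the
failure of the Gaussian law requires such tuning. To see that it does not, let
$V=u\int\cos(qx)\,\mu(dq)$ be a fixed static potential, with $\mu$ positive and
\begin{equation}
\mu([k,\infty))\le Ce^{-\ell k},\qquad \mu([k,k+\kappa])\ge ce^{-\ell k}
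\qquad(k\ge0) \label{mu}
\end{equation}
for some positive $C$, $c$ and $\kappa$. The simplest example is the Lorentzian
$u/(1+x^2/\ell^2)$, for which $\mu(dq)=\ell e^{-\ell q}dq$. A periodic row of
Lorentzians is another.

Fix $u_0>0$ and let $u$ be complex, with $|u|\le2eu_0$. By (\ref{mu}), the
potential is bounded by $C|u|/\delta$ in the strip
$|{\rm Im}\,x|\le(1-\delta)\ell$. Taking $\delta=B^{-1/4}$ in (\ref{analytic}), we
get, uniformly in $u$ and in the slit states,
\begin{equation}
\|\Phi_tX\|_1\le\exp\big[-2\sqrt B+O(B^{1/4})\big]. \label{fixedup}
\end{equation}

For the lower bound, we use ordinary narrow slits under normal illumination, with
\[
K=0,\qquad w=a=\pi/2k,\qquad k=\sqrt B/\ell.
\]
The integrand of (\ref{born}) is then nonnegative for $q\le4k$. The range $q>4k$
contributes at most $Cte^{-4\sqrt B}$ in absolute value. For large $d$ the interval
$[k,k+\kappa]$ lies in $[k,2k]$, and $kt\ge d+2w$. On this interval
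$\sin(qa/2)\ge1/\sqrt2$ and $\chi\ge2h/\pi w$, so that
$\int_0^t\chi\,ds\ge2w/\pi q\ge1/2k^2$. The exponential in (\ref{born}) is at least
$e^{-\sqrt B-o(1)}$, and the interval has measure at least $ce^{-\sqrt B}$. Thus,
for some $c'>0$,
\begin{equation}
f'(0)\ge c'k^{-2}e^{-2\sqrt B}. \label{fixedlow}
\end{equation}

It remains to exclude a cancellation by the higher orders, which need not be
small. For this we use the minimum modulus theorem of Cartan, in the following form
(Ref.~\cite{levin}, Chap.~I, Theorem 11). Let $g$ be analytic in $|u|\le2eu_0$
with $g(0)=1$, and let $0<\eta\le3e/2$. Then in $|u|\le u_0$, outside a family of
discs whose radii add up to at most $4\eta u_0$,
\[
\ln|g(u)|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max_{|u'|=2eu_0}|g(u')|.
\]
We apply this to the entire function $g(u)=f(u)/[uf'(0)]$. By (\ref{fixedup}) and
(\ref{fixedlow}), the logarithm of its maximum is $O(B^{1/4})$. Take $d=n\ell$ with
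integer $n$, and $\eta=n^{-2}$. The excluded real values of $u$ have measure at most
$8u_0/n^2$. By the Borel--Cantelli lemma, almost every $u\in[-u_0,u_0]$ is excluded
for only finitely many $n$. For such a $u\neq0$ and all large $n$,
\[
\ln|f(u)|\ge-2\sqrt B-O(B^{1/4}\ln B).
\]
This passes to all large $d$, because $\Vis(d)$ is nonincreasing and $\sqrt B$
changes by only $O(d^{1/2})$ between successive values of $n$. Finally, $u_0$ was
arbitrary. We conclude that for almost every real strength $u$,
\begin{equation}
\boxed{\;-\ln\Vis(d)=2\sqrt{\frac{m\Lambda\ell d^3}{3\hbar}}
+O\big(d^{3/4}\ln d\big).\;} \label{law4}
\end{equation}
This value is reached with two narrow slits and a far-field screen. Its leading
term contains neither the time of flight nor the height of the barrier. For a
thermal bath it equals $m(2\gamma k_BT\ell d^3/3\hbar^3)^{1/2}$. It therefore grows
as the square root of the temperature and of the coupling, whereas the exponent of
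(\ref{free}) is linear in both.

\section{Conclusion}

We have found the rate at which two-slit interference disappears with the slit
separation when the particle moves through a bounded potential. The Gaussian law
of free flight does not survive. It is replaced by a power law for potentials of
finite smoothness, by a stretched exponential for the smooth and analytic classes,
and by $\exp(-cd^{3/2}\sqrt{\ln d})$ for gratings of limited resolution. Each law
is both a limit on all slit states and detectors, and a value reached by an
explicit arrangement. The power and the constants in the exponents are exact. We
have not determined the prefactor in (\ref{law1}), or whether any nonzero strengths
are really exceptions to (\ref{law4}).

These are results about the master equation (\ref{master}), and they apply to an
experiment only within its range of validity. Friction must be negligible, and the
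early time $\tau$ must exceed the memory time of the bath. The separation must stay
below the length at which the decoherence rate saturates \cite{apz}. To reach the
bounds, the slits must also supply the relative momentum $md/\tau$, either by being
narrow or through converging illumination. Under these conditions, the amount of
interference that survives is decided by the smoothness of the potential as well as
by the strength of the environment.

\begin{thebibliography}{99}
\bibitem{c60} M. Arndt {\it et al.}, Nature {\bf 401}, 680 (1999).
\bibitem{pedalino} S. Pedalino {\it et al.}, Nature {\bf 649}, 866 (2026).
\bibitem{collision} K. Hornberger {\it et al.}, Phys. Rev. Lett. {\bf 90}, 160401 (2003).
\bibitem{qv} T. Qureshi and A. Venugopalan, {\it Decoherence and Matter Wave
Interferometry}, arXiv:quant-ph/0602052.
\bibitem{cl} A. O. Caldeira and A. J. Leggett, Physica A {\bf 121}, 587 (1983).
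\bibitem{jz} E. Joos and H. D. Zeh, Z. Phys. B {\bf 59}, 223 (1985).
\bibitem{savage} C. M. Savage and D. F. Walls, Phys. Rev. A {\bf 32}, 3487 (1985).
\bibitem{flo} G. W. Ford, J. T. Lewis and R. F. O'Connell, Phys. Rev. A {\bf 64}, 032101 (2001).
\bibitem{vmq} A. Venugopalan, S. Mishra and T. Qureshi, arXiv:1807.05021;
S. Mishra, A. Venugopalan and T. Qureshi, arXiv:1907.04996.
\bibitem{hsa} K. Hornberger, J. E. Sipe and M. Arndt, Phys. Rev. A {\bf 70}, 053608 (2004).
\bibitem{wu} S. Wu, P. S. Striehl and M. G. Prentiss, arXiv:0710.5479.
\bibitem{bateman} J. Bateman, S. Nimmrichter, K. Hornberger and H. Ulbricht,
Nat. Commun. {\bf 5}, 4788 (2014).
\bibitem{strunz} W. T. Strunz, F. Haake and D. Braun, arXiv:quant-ph/0204129.
\bibitem{riera} A. Riera-Campeny, M. Roda-Llordes, P. T. Grochowski and
O. Romero-Isart, Quantum {\bf 8}, 1393 (2024).
\bibitem{riera2} A. Riera-Campeny, P. Maurer and O. Romero-Isart, arXiv:2612.24212.
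\bibitem{drf} W. De Roeck and J. Fr\"ohlich, arXiv:0906.5178.
\bibitem{smith} H. F. Smith, arXiv:2601.04489.
\bibitem{hrr} F. Hern\'andez, D. Ranard and C. J. Riedel, Commun. Math. Phys. {\bf 406}, 4 (2025).
\bibitem{gw} A. Guillin and F.-Y. Wang, J. Differential Equations {\bf 253}, 20 (2012).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{cm} R. H. Cameron and W. T. Martin, Ann. of Math. {\bf 45}, 386 (1944).
\bibitem{boas} R. P. Boas, {\it Entire Functions} (Academic Press, New York, 1954), Chap. 6.
\bibitem{su} C. H. Su and C. Oberman, Phys. Rev. Lett. {\bf 20}, 427 (1968).
\bibitem{achieser} N. I. Achieser, {\it Theory of Approximation} (Ungar, New York, 1956).
\bibitem{levin} B. Ya. Levin, {\it Distribution of Zeros of Entire Functions}
(American Mathematical Society, Providence, 1964).
\bibitem{apz} J. R. Anglin, J. P. Paz and W. H. Zurek, Phys. Rev. A {\bf 55}, 4041 (1997).
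\end{thebibliography}

\end{document}
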